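\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the almost conformal symmetries of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo proved that the boundary of the Mandelbrot set $M$ has no local conformal symmetries. We show that this rigidity is stable everywhere except at the tip $-2$. Outside any neighborhood of $-2$ there is a constant $K>1$ such that every local homeomorphism preserving $\partial M$ and $K$-quasiconformal off $M$ is the identity on $\partial M$, however small its domain. In every neighborhood of $-2$ this fails for every $K>1$. We also show that for an arbitrary local homeomorphism preserving $\partial M$ and the orientation, the induced map on external angles fixes each angle at which it has a finite non-zero derivative.
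\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f_c(z)=z^2+c$, let $\K_c$ be its filled Julia set, and let
$$
M=\{c\in\C:\K_c\text{ is connected}\}
$$
be the Mandelbrot set. By a {\em local symmetry} of $\partial M$ we mean an orientation preserving homeomorphism
$$
H:U\longrightarrow V
$$
between open subsets of $\C$ with $H(U\cap\partial M)=V\cap\partial M$. It is {\em trivial} if it fixes every point of $U\cap\partial M$. It is {\em $K$-quasiconformal off $M$} if its restriction to $U-M$ is $K$-quasiconformal. No regularity is required on $M$ itself.

Luo \cite{Luo21} proved that conformal local symmetries are trivial. On the other hand, Branner and Fagella \cite{BF01} and Jung \cite{Ju06} constructed non-trivial local symmetries which are quasiconformal off $M$. We show that there is a gap between these two results.

\begin{theorem}\label{main}
For every $r>0$ there is $K>1$ with the following property. If a local symmetry $H:U\to V$ of $\partial M$ is $K$-quasiconformal off $M$, and $U$ is disjoint from the disk $\D(-2,r)$, then $H$ is trivial.
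\end{theorem}

The constant does not depend on the size of $U$, and nothing is assumed about $V$. It is natural to ask whether one constant works on all of $\partial M$. The answer is no.

\begin{theorem}\label{tip}
For every $K>1$ and $r>0$ there are a Jordan domain $P$ with $-2\in P\subset\D(-2,r)$ and a non-trivial local symmetry $H:P\to P$ of $\partial M$ which is $K$-quasiconformal off $M$.
\end{theorem}

So $-2$ is the only point of $\partial M$ at which non-trivial symmetries with dilatation off $M$ tending to $1$ can accumulate. Luo's theorem is the last sentence of the following consequence of Theorem \ref{main}.

\begin{cor}\label{cor}
Let $H:U\to V$ be a local symmetry and let $c\in U\cap\partial M$, $c\ne-2$. If the dilatation of $H$ on $\D(c,s)-M$ tends to $1$ as $s\to0$, then $H$ is the identity on $\partial M$ near $c$. In particular, a local symmetry which is conformal off $M$ is trivial. If it is conformal on a connected set $U$ meeting $\partial M$, it is the identity.
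\end{cor}
\begin{proof}
Apply Theorem \ref{main} to $H|\D(c,s)$ for small $s$. The other assertions follow by continuity and the identity theorem, as $\partial M$ has no isolated points.
\end{proof}

The proof of Theorem \ref{main} takes place on the circle $\T=\R/\Z$ of external angles. Two distinct angles form a {\em ray pair} if their parameter rays land at the same point. A {\em circle symmetry} is an orientation preserving homeomorphism $h$ between open subsets of $\T$ such that $h$ and $h^{-1}$ send ray pairs to ray pairs. Every local symmetry induces a circle symmetry (Lemma \ref{circle}). The next theorem has no exceptional angles, and assumes regularity at one point only.

\begin{theorem}\label{point}
If a circle symmetry $h$ has a finite non-zero derivative at $\theta$, then $h(\theta)=\theta$.
\end{theorem}

In particular $h'=0$ almost everywhere outside the fixed set of $h$, and an absolutely continuous circle symmetry is the identity. Recall that Lebesgue measure on the angles corresponds to harmonic measure on $\partial M$.

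An increasing map $h$ of an interval is {\em $\rho$-quasisymmetric} if
$$
\rho^{-1}\le\frac{h(x+y)-h(x)}{h(x)-h(x-y)}\le\rho
$$
whenever the quotient is defined. From Theorem \ref{point} we will deduce:

\begin{theorem}\label{qs}
For every $\delta>0$ there is $\rho>1$ such that every locally $\rho$-quasisymmetric circle symmetry whose domain avoids $(\frac12-\delta,\frac12+\delta)$ is the identity.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{qs}]
The circle symmetry $h$ given by Lemma \ref{circle} is defined at the angles whose impression lies in $U$. The impression of $\frac12$ is $\{-2\}$, so these angles avoid an interval $(\frac12-\delta,\frac12+\delta)$ depending only on $r$. If $K$ is close enough to $1$, then $h$ is locally $\rho$-quasisymmetric with $\rho=\rho(\delta)$, so it is the identity. Hence $H$ fixes the Misiurewicz points in $U$, and these are dense in $U\cap\partial M$.
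\end{proof}

\subsection{Notes and References}
Luo's proof applies Tan Lei's similarity theorem \cite{T90} at the branch points of $M$, and then classifies the local conformal maps between Julia sets. Dujardin, Favre and Gauthier \cite{DFG} and Ji and Xie \cite{JX} extended the second step to large classes of rational maps; \cite{JX} also treats $C^1$ maps. Gauthier and Vigny \cite{GV} bounded the number of holomorphic local symmetries of the bifurcation measure of a special curve of polynomials. These results concern differentiable maps, and we do not use them.

The idea of studying a symmetry through affine limits of a circle map preserving a lamination is taken from \cite{Luo21}, where it is used in the dynamical plane. Theorem \ref{point} is a parameter space analogue of theorems of Tukia \cite{Tu85} for M\"obius groups and of Shub and Sullivan \cite{SS85} for expanding circle maps. The surgery in Section \ref{surgery} follows the scheme of \cite{BF01} and \cite{Ju06}. What is added there is the control of the dilatation, which comes from Section \ref{flex}.

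The equality $H(U\cap\partial M)=V\cap\partial M$ in Theorem \ref{main} cannot be weakened to an inclusion, since $\partial M$ contains copies of itself with arbitrarily small quasiconformal distortion \cite{McM00}. Our constant $K$ comes from a compactness argument and is not explicit. In Theorem \ref{tip} we do not claim that $H$ is quasiconformal across $\partial M$. Local connectivity of $M$ is not assumed anywhere.

\subsection{A Summary of Techniques}
There are four ingredients.
\begin{enumerate}
\item A sufficient condition and a necessary condition for two angles to form a ray pair (Section \ref{rays}).
\item A counting argument. It shows that the scales and places at which periodic angles of low period crowd together form bounded clusters in the hyperbolic plane (Section \ref{crowded}).
\item A sieve. At any other scale and place, away from the angle $\frac12$, it produces enough ray pairs to force the slope of an affine limit of circle symmetries to be a dyadic rational (Section \ref{affine}).
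\item An almost conformal rearrangement of the first return domains to a short interval around $\frac12$ (Section \ref{flex}).
\end{enumerate}
The first three are combined in Section \ref{pf}. A circle symmetry without fixed points is singular, so its difference quotient equals $\sqrt2$ along arbitrarily long connected sets of scales and places. If the symmetry is almost affine at all scales, this contradicts (2) and (3).

\section{Ray Pairs and the Associated Circle Map}\label{rays}

Let $\Cyl=\T\times(0,\infty)$. We write $\sigma$ for the doubling map, both on $\T$ and on $\Cyl$, where $\sigma(t,y)=(2t,2y)$. Let $\Psi:\Cyl\to\C-M$ be the normalized Riemann map of $\C-M$, written in the coordinate $e^{2\pi(y+it)}$. The parameter ray of angle $t$ is $\Psi(\{t\}\times(0,\infty))$, and the {\em impression} of $t$ is the cluster set of $\Psi$ at $(t,0)$. We use the following standard facts \cite{DH85,Mi00,Sch04,T00}.

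\begin{itemize}
\item[(R1)] The rays of non-zero periodic angle land in pairs of equal period, and no other ray lands at these points. The ray $0$ is the only one landing at $1/4$.
\item[(R2)] The rays of strictly preperiodic angle land at the Misiurewicz points, which are dense in $\partial M$. The impression of such an angle is a single point. A dyadic angle belongs to no ray pair.
\end{itemize}

Put $D_\theta=\{\theta/2,(\theta+1)/2\}\subset\T$. A pair of angles {\em crosses} $D_\theta$ if it has a point in each component of $\T-D_\theta$.

The next lemma belongs to the circle of ideas of \cite{La86} and \cite{LS94}. The intervals in part (1) bound the narrow wakes of \cite{LS94}.

\begin{lem}\label{pairs}
\begin{enumerate}
\item Let $N\ge2$ and $W=\big[\frac{p}{2^N-1},\frac{p+1}{2^N-1}\big]$ with $p\in\Z$. If $W$ contains no angle of period less than $N$, then its endpoints form a ray pair.
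\item If the real numbers $a<b<a+\frac13$ represent a ray pair, then
$$
\sin\big(\pi(2^k-1)a\big)\,\sin\big(\pi(2^k-1)b\big)\ge0\qquad\text{for all }k\ge1.
$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose an irrational $t\in W$. For $1\le i<N$ the endpoints of the arc $\sigma^iW$ are multiples of $1/(2^N-1)$. If this arc contained $t$, it would contain $W$, and $\sigma^i$ would have a fixed point in $W$. Hence $W,\dots,\sigma^{N-2}W$ miss $D_t$. The arc $\sigma^{N-1}W$ contains both points of $D_t$, since its image covers $W$ twice. So the endpoints of $W$ have the same itinerary with respect to $D_t$. Their dynamical rays therefore land together when $c$ is on the parameter ray $t$ (see \cite[\S2 and Appendix A]{Mi00}).

All angles in the resulting orbit portrait have period $N$, so no complementary arc is shorter than $W$. Thus $W$ is the characteristic arc, and the claim follows from \cite[Theorems 1.1 and 1.2]{Mi00}.

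(2) The rays $0,\frac13,\frac23$ land on the boundary of the main cardioid, so they lie on the same side of the ray pair. Hence $[a,b]$ contains no integer. By (R1), the angles in $(a,b)$ of period dividing $k$ are matched in pairs. They are the zeros of $\sin(\pi(2^k-1)t)$ in $(a,b)$, and these zeros are simple.
\end{proof}

For an open set $U\subset\C$, let $\Theta(U)$ be the open set of angles whose impression lies in $U$.

\begin{lem}\label{circle}
A local symmetry $H:U\to V$ induces a circle symmetry $h:\Theta(U)\to\Theta(V)$. If the ray $\theta\in\Theta(U)$ lands at $c$, then the ray $h(\theta)$ lands at $H(c)$. If $H$ is $K$-quasiconformal off $M$, then $h$ is locally $\rho(K)$-quasisymmetric, where $\rho(K)\to1$ as $K\to1$.
\end{lem}
\begin{proof}
Let $\theta\in\Theta(U)$, and let $O\subset\Cyl$ be a half-disk centered at $(\theta,0)$ with $\Psi(O)$ relatively compact in $U$. The connected set $H(\Psi(O))$ misses $\partial M$. We first show that it lies outside $M$.

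Take a dyadic angle $t\in(0,1)$ inside the base of $O$. For large $n$, the interval of the form $[p,p+1]/(2^n-1)$ containing $t$ is
$$
\Big[t-\frac{1-t}{2^n-1},\ t+\frac{t}{2^n-1}\Big].
$$
These intervals decrease strictly to $t$, so Lemma \ref{pairs}(1) applies to them for large $n$. The ends of the two rays, joined by an equipotential arc, give an arbitrarily small Jordan curve around the landing point of the ray $t$. This curve lies in $\Psi(O)$ except for one point of $\partial M$. If $H(\Psi(O))\subset M$, its image is a Jordan curve in $M$ surrounding a point of $\partial M$. This is impossible because $\C-M$ is connected.

Thus $H$ carries crosscuts of $\C-M$ in $\Psi(O)$, and the regions they cut off, to crosscuts and the regions they cut off. It preserves null chains by uniform continuity. The same holds for $H^{-1}$. By the theory of prime ends \cite[Chapter 2]{Po92}, $\Psi^{-1}H\Psi$ extends to an orientation preserving homeomorphism $h:\Theta(U)\to\Theta(V)$. The statement on landing points is Lindel\"of's theorem, and it shows that $h$ is a circle symmetry.

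If $H$ is $K$-quasiconformal off $M$, then $\Psi^{-1}H\Psi$ extends by reflection to a $K$-quasiconformal map near $(\theta,0)$. The last assertion is then the usual distortion estimate for quasiconformal maps.
\end{proof}

\section{Crowded Intervals}\label{crowded}

An open interval is {\em $n$-free} if it contains no angle of period at most $n$. A dyadic interval $Q=2^{-n}[j,j+1]\subset[0,1]$ has {\em level} $n$, and its {\em box} is $Q\times[2^{-n-1},2^{-n}]$. Cut $Q$ into sixteen equal open intervals. We call $Q$ {\em crowded} if none of them is $n$-free.

\begin{lem}\label{count}
Let $\gamma\subset[0,1]\times(0,2^{-n_0}]$ be a compact connected set containing a point of height $2^{-n_0}$. Let $\Gamma$ be the set of dyadic intervals of level at least $n_0$ whose boxes meet $\gamma$. If all members of $\Gamma$ are crowded, then $\#\Gamma\le2^{n_0}$.
\end{lem}
\begin{proof}
Let $\widehat\Gamma$ be the finite tree of all dyadic intervals which contain a member of $\Gamma$. Call an interval a {\em fork} if both of its halves are in $\widehat\Gamma$. The leaves of the tree are in $\Gamma$, so there are at most $\#\Gamma$ forks.

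Let $Q\in\widehat\Gamma$ have level $n\ge n_0$. We claim that $Q$ or one of its two neighbors of level $n$ is a fork or a member of $\Gamma$. Suppose not. Then the three boxes miss $\gamma$. Each neighbor has a half which is not in $\widehat\Gamma$, and the vertical segment of height $2^{-n-1}$ over the midpoint of this half also misses $\gamma$. The boxes and the segments form an arch disjoint from $\gamma$. (At an end of $[0,1]$, one neighbor and one segment suffice.) Since $Q\in\widehat\Gamma-\Gamma$, the set $\gamma$ has a point under the arch. Its point of height $2^{-n_0}$ is not under the arch, which contradicts connectedness. The claim gives
$$
\#\widehat\Gamma\le6\,\#\Gamma+2^{n_0}.
$$

Let $X$ be the set of periodic angles which lie in some $Q\in\Gamma$ and have period at most the level of $Q$. An angle in $X$ of period $k$ lies in a member of $\widehat\Gamma$ of level $k$. Such an interval contains at most one angle of period $k$. Hence $\#X\le\#\widehat\Gamma$.

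Now cut each $Q\in\Gamma$ into eighths. This gives $8\,\#\Gamma$ distinct dyadic intervals, each with points of $X$ in both of its open halves. To each of them assign the two points of $X$ nearest to its midpoint on the left and on the right. The interval is the smallest dyadic interval containing these two consecutive points of $X$, so the assignment is injective. Therefore
$$
8\,\#\Gamma\le\#X\le6\,\#\Gamma+2^{n_0}.\qedhere
$$
\end{proof}

Taking for $\gamma$ a long vertical segment, we obtain:

\begin{cor}\label{free}
Every $\theta\in[0,1]$ lies in infinitely many dyadic intervals which are not crowded.
\end{cor}

\section{Affine Limits of Circle Symmetries}\label{affine}

The special role of the angle $\frac12$ comes from the following sieve.

\begin{lem}\label{sieve}
Let $r_i$ be integers with $r_i/2^i\to\theta$, where $\theta\not\equiv\frac12\pmod1$. Call an integer $j$ {\em $k$-admissible} if $j\not\equiv r_i\pmod{2^i}$ for $1\le i\le k$. Let $J$ be a bounded open interval and let $E_k\subset\Z$. Suppose there is $\kappa>0$ such that every residue class $S$ modulo a power of $2$ satisfies
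$$
\#(E_k\cap S\cap2^kJ)\ge\kappa\,\#(S\cap2^kJ)\qquad\text{for all large }k.
$$
Then $E_k\cap2^kJ$ contains a $k$-admissible integer for all large $k$.
\end{lem}
\begin{proof}
Let $R_i=r_i+2^i\Z$. Suppose these classes are pairwise disjoint. By induction, the complement of $R_1\cup\dots\cup R_i$ is the single class $r_i+2^{i-1}+2^i\Z$. It contains $R_{i+1}$, so
$$
r_{i+1}\equiv r_i+2^{i-1}\pmod{2^i}.
$$
Dividing by $2^i$ and passing to the limit gives $2\theta\equiv\theta+\frac12\pmod 1$, which is excluded.

So two of the classes overlap. Since $\sum2^{-i}=1$, there is $d>0$ such that the complement of $R_1\cup\dots\cup R_m$ has density at least $d$ for every $m$. Fix $m$ with $2^{-m}<\kappa d$. At least $\kappa d\,2^k|J|-O(1)$ integers in $E_k\cap2^kJ$ avoid $R_1,\dots,R_m$. The classes $R_{m+1},\dots,R_k$ remove at most $2^{k-m}|J|+k$ of them.
\end{proof}

The first half of the next proof is a combinatorial version of Tan Lei's theorem. The intervals $I_{k,j}$ which appear in it bound preimages of the critical leaf in the sense of Thurston \cite{Th09}.

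\begin{prop}\label{key}
Let $J$ be a bounded open interval, let $n_\nu\to\infty$, and let
$$
J_\nu=2^{-n_\nu}(J+j_\nu)\subset(0,1),\qquad j_\nu\in\Z,
$$
be $n_\nu$-free intervals converging to a point $\theta\ne\frac12$. Let $h_\nu:J_\nu\to\R$ be increasing maps sending ray pairs to ray pairs, with $h_\nu(J_\nu)$ converging to $\theta'$ modulo $1$. Suppose that for some integers $j_\nu'$,
$$
2^{n_\nu}h_\nu\big(2^{-n_\nu}(x+j_\nu)\big)-j'_\nu\longrightarrow\alpha x+\beta
$$
uniformly on $J$, where $\alpha>0$. Then
\begin{enumerate}
\item $\theta'\not\equiv\frac12\pmod1$;
\item $\alpha$ is a dyadic rational;
\item if $\alpha=2^a$ with $a\in\Z$, then $\theta'\equiv\theta\pmod1$.
\end{enumerate}
\end{prop}
\begin{proof}
For $i\le n_\nu$ the function $(2^i-1)t$ takes no integer value on $J_\nu$. After passing to a subsequence, there are integers $r_i$ such that for each $i$ and all large $\nu$,
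\begin{equation}\label{ri}
r_i<(2^i-1)t<r_i+1\qquad(t\in J_\nu).
\end{equation}
In particular $r_i/2^i\to\theta$. Put $I_{k,j}=2^{-k}[\theta+j,\theta+j+1]$.

\smallskip
{\em Claim. Let $k\ge1$, let $j$ be $k$-admissible, and suppose $I_{k,j}\subset J$. Write $[x,y]=\alpha I_{k,j}+\beta$. Then none of the pairs $\sigma^m\{x,y\}$, $m\ge0$, crosses $D_{\theta'}$.}
\smallskip

Write $n=n_\nu$, $N=n+k$ and $p=j+2^kj_\nu$, and let $W_\nu=[p,p+1]/(2^N-1)$. A point $t\in W_\nu$ satisfies $2^Nt=p+u+t$ with $0\le u\le1$, that is,
$$
2^nt-j_\nu=2^{-k}(t+j+u).
$$
So $2^nW_\nu-j_\nu\to I_{k,j}$. For large $\nu$ we get $W_\nu\subset J_\nu$, and $W_\nu$ contains no angle of period at most $n$. Suppose $t\in W_\nu$ has period $N-i$ with $1\le i<k$. Then $2^Nt-2^it\in2^i\Z$, so
$$
(2^i-1)t\equiv j+u\pmod{2^i}.
$$
By \eqref{ri} this forces $j\equiv r_i\pmod{2^i}$, contrary to admissibility. Hence the endpoints of $W_\nu$ form a ray pair by Lemma \ref{pairs}(1).

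Their images $a_\nu<b_\nu$ also form a ray pair. Moreover $2^na_\nu-j'_\nu\to x$ and $2^nb_\nu-j'_\nu\to y$. After shifting $h_\nu$ by integers we may assume $a_\nu,b_\nu\to\theta'$. Apply Lemma \ref{pairs}(2) with exponent $n+m+1$ and let $\nu\to\infty$:
$$
\sin\big(\pi(2^{m+1}x-\theta')\big)\,\sin\big(\pi(2^{m+1}y-\theta')\big)\ge0.
$$
The function $\sin(\pi(2z-\theta'))$ has opposite signs on the two components of $\T-D_{\theta'}$. This proves the claim.

Below we apply Lemma \ref{sieve} to intervals compactly contained in $J$. Taking $E_k=\Z$, we see that every subinterval of $J$ contains, for all large $k$, some $I_{k,j}$ with $j$ $k$-admissible.

(1) Suppose $\theta'\equiv\frac12$, and let $\|z\|$ be the distance from $z$ to $\Z$. If a pair $\{z,z'\}$ does not cross $D_{1/2}=\{\frac14,\frac34\}$, then $\sigma$ doubles $\big|\|z\|-\|z'\|\big|$. So $\|x\|=\|y\|$ for every pair in the claim. This fails if we choose $I_{k,j}$ so that $[x,y]$ misses $\frac12\Z$.

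(2) Fix an integer $e\ge0$. The image of $\{x,y\}$ under $\sigma^{k+e}$ is
$$
\{z_j,\ z_j+2^e\alpha\},\qquad z_j=2^e\alpha(\theta+j)+2^{k+e}\beta.
$$
Let $E_k$ be the set of $j\in\Z$ for which this pair crosses $D_{\theta'}$. We show that if $\alpha$ is not a dyadic rational, then for a suitable $e$ the sets $E_k$ satisfy the hypothesis of Lemma \ref{sieve}. This contradicts the claim.

If $\alpha$ is irrational, take $e=0$. The set of $z\in\T$ for which $\{z,z+\alpha\}$ crosses $D_{\theta'}$ contains an arc. As $j$ runs through a residue class, the points $z_j$ equidistribute, uniformly in the starting point. So we may take for $\kappa$ half the length of the arc.

Otherwise choose $e$ so that $2^e\alpha=p/q$ in lowest terms, with $q\ge3$ odd. As $j$ runs through a residue class modulo a power of $2$, the point $z_j$ runs periodically through the vertices of a regular $q$-gon. The pairs $\{z_j,z_j+p/q\}$ are the edges of a cycle through all $q$ vertices. Both components of $\T-D_{\theta'}$ contain vertices. Since $q$ is odd, at most one vertex is in $D_{\theta'}$, and deleting it leaves the cycle connected. So some edge crosses $D_{\theta'}$, and we may take $\kappa=1/(2q)$.

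(3) For large $k$, the pair $\sigma^{k-a-1}\{x,y\}$ in the claim is antipodal. As it does not cross $D_{\theta'}$, it equals $D_{\theta'}$. Doubling once more gives
$$
\theta+2^{k-a}\beta\equiv\theta'\pmod1.
$$
Using two consecutive values of $k$, we get $2(\theta'-\theta)\equiv\theta'-\theta$.
\end{proof}

\section{Proof of Theorems \ref{point} and \ref{qs}}\label{pf}

We lift circle symmetries locally to increasing real functions.

\begin{proof}[Proof of Theorem \ref{point}]
Let $\alpha=h'(\theta)$ and $\theta'=h(\theta)$. Suppose first that $\theta\ne\frac12$. By Corollary \ref{free}, $\theta$ lies in non-crowded intervals $2^{-n_\nu}[j_\nu,j_\nu+1]$ with $n_\nu\to\infty$. Along a subsequence, there is one sixteenth $J$ of $(0,1)$ such that every $2^{-n_\nu}(J+j_\nu)$ is $n_\nu$-free. Uniformly for $x\in J$,
$$
2^{n_\nu}h\big(2^{-n_\nu}(x+j_\nu)\big)=\alpha x+\beta_\nu+o(1)
$$
for some constants $\beta_\nu$, which we may assume converge modulo $1$. By Proposition \ref{key}, $\theta'\ne\frac12$ and $\alpha$ is a dyadic rational.

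The same argument for $h^{-1}$ at $\theta'$ shows that $1/\alpha$ is a dyadic rational. So $\alpha$ is an integer power of $2$, and $\theta'=\theta$ by Proposition \ref{key}(3).

If $\theta=\frac12$ and $\theta'\ne\frac12$, the case already proved, applied to $h^{-1}$ at $\theta'$, gives a contradiction.
\end{proof}

Define the difference quotient
$$
s_h(x,y)=\frac{h(x+y)-h(x)}{y},
$$
and let $3Q$ be the interval concentric with $Q$ and three times as long.

\begin{lem}\label{root}
For every $\delta>0$ there are $\rho>1$ and $n_*$ with the following property. Let $Q$ be a dyadic interval of level at least $n_*$ which avoids $(\frac12-\delta,\frac12+\delta)$. Let $h$ be a circle symmetry which is defined and $\rho$-quasisymmetric on $3Q$. If $s_h=\sqrt2$ at some point of the box of $Q$, then $Q$ is crowded.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $h_\nu$ and $Q_\nu=2^{-n_\nu}[j_\nu,j_\nu+1]$ with $\rho_\nu\to1$ and $n_\nu\to\infty$. Choose integers $j'_\nu$ so that the maps
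$$
x\longmapsto2^{n_\nu}h_\nu\big(2^{-n_\nu}(x+j_\nu)\big)-j_\nu',\qquad -1\le x\le2,
$$
send $0$ into $[0,1]$. They are $\rho_\nu$-quasisymmetric, and each has average slope $\sqrt2$ on an interval of length at least $\frac12$. So a subsequence converges uniformly to $\sqrt2\,x+\beta$.

We may also assume that the same sixteenth of $Q_\nu$ is $n_\nu$-free for all $\nu$, that $Q_\nu$ converges to a point $\theta\neq\frac12$, and that $h_\nu(Q_\nu)$ converges modulo $1$. This contradicts Proposition \ref{key}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{qs}]
Take $\rho$ from Lemma \ref{root}. If $h$ is not the identity, there is an open interval $I\subset(0,1)$ on which $h$ is $\rho$-quasisymmetric and has no fixed point modulo $1$. By Theorem \ref{point}, neither $h|I$ nor its inverse has a finite non-zero derivative anywhere. Both are differentiable almost everywhere. Hence there are $x_0,x_1\in I$ with $h'(x_0)=0$ and $h'(x_1)=\infty$.

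Choose $n_0\ge n_*$ so large that the $2^{2-n_0}$-neighborhoods of $x_0$ and $x_1$ lie in $I$, and
$$
s_h(x_0,y)<\sqrt2<s_h(x_1,y)\qquad\text{for }0<y\le2^{-n_0}.
$$
For $n_1>n_0$, consider the rectangle between the lines $x=x_0$ and $x=x_1$ and the heights $2^{-n_1}$ and $2^{-n_0}$. The compact set $\{s_h=\sqrt2\}$ separates its two vertical sides. So it contains a continuum $\gamma$ joining the top to the bottom.

By Lemma \ref{root}, every dyadic interval of level at least $n_0$ whose box meets $\gamma$ is crowded. There are at least $n_1-n_0$ such intervals. For large $n_1$ this contradicts Lemma \ref{count}.
\end{proof}

\section{Return Domains near the Tip}\label{flex}

Let $N$ be large, and put
$$
\delta=2^{-N}/3,\qquad I_0=(\tfrac12-\delta,\tfrac12+\delta),\qquad\lambda=|I_0|.
$$
A component of $\sigma^{-k}(I_0)$ has {\em order} $k$ and length $\lambda2^{-k}$. The images of $\partial I_0$ under $\sigma^i$, $i\ge1$, are at distance at least $\frac16$ from $\frac12$. So a component of order $k$ is at distance at least $2^{-k}/7$ from the endpoints of every other component of order at most $k$. In particular, any two components are nested or have disjoint closures.

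A {\em gap} is a maximal component of positive order contained in $I_0$. The gaps are the components of the domain of the first return map to $I_0$. For $2^{-k}\le\lambda$, a {\em cell} of order $k$ is a component of $\overline{I_0}$ minus the gaps of order at most $k$. Its length is between $2^{-k}/7$ and $2^{-k}$.

The {\em tent} over an open interval $I$ is $\{(t,y)\in\Cyl:[t-y,t+y]\subset I\}$. Let $\Delta$ be the tent over $I_0$.

\begin{prop}\label{xi}
For every $K>1$ and all large $N$, there is a $K$-quasiconformal homeomorphism $\xi$ of $\Cyl$ such that
\begin{enumerate}
\item $\xi$ commutes with $(t,y)\mapsto(-t,y)$, and is the identity outside $\Delta$ and on $\{y>\delta/2\}$;
\item $\xi$ permutes the tents over the gaps non-trivially, and is a dilation followed by a translation on each of them.
\end{enumerate}
\end{prop}

The idea is that a gap is much shorter than its distance to any longer gap. This leaves many scales over which the slope can be adjusted slowly to the value required on the gap.

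\begin{proof}
Let $\eps>0$ be small, with $b=\eps^{-2}$ an integer. Take $N$ so large that $\lambda\le\eps^6$ and
$$
p:=\Big\lfloor\frac{\log(1/\lambda)}{\log b}\Big\rfloor\ge\frac{4\log b}{\eps}.
$$
All constants implied by $O(\cdot)$ are absolute. The orbit of $t_0=\frac12+\frac\delta2$ never returns to $I_0$. Let $T_0$ be a cell of high order containing $t_0$, with $|T_0|\le\eps\delta$.

\smallskip
{\em Step 1: regular subdivisions.} A {\em bridge} is a closed interval lying between two gaps, called its {\em end gaps}. Starting from $T_0$ at stage $0$, we will split each bridge of stage $n$ into $b$ bridges of stage $n+1$, by removing $b-1$ {\em gaps of stage $n+1$}. A gap $g$ of stage $n$ is given positive numbers $\ell_g(m)$, $m\ge n$, with
\begin{equation}\label{sched}
\Big|\log\frac{b\,\ell_g(m+1)}{\ell_g(m)}\Big|\le\eps,\qquad\ell_g(m)=|g|\,b^{\,n+p-m}\ \text{ for }m\ge n+p.
\end{equation}
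For the end gaps of $T_0$ we put instead $\ell_g(m)=|T_0|b^{-m}$. Each bridge $T$ of stage $n$ will satisfy the following, for an absolute constant $A$ fixed below.
\begin{itemize}
\item[(a)] Its end gaps have order at most $k$, for some $k$ with $\eps|T|/4\le2^{-k}\le2\eps|T|$.
\item[(b)] Every gap inside $T$ has length at most $\lambda b|T|$.
\item[(c)] $\big|\log(|T|/\ell_g(n))\big|\le A\eps$ for both end gaps $g$.
\end{itemize}
These hold for $T_0$. Suppose they hold for $T$.

By (a), $T$ consists of at most $28/\eps$ cells $L$ of order $k$ and the gaps between them. By (b), these gaps have total length $O(\eps^3)|T|$. Choose integers $b_L$ with sum $b$, each within $1$ of $b|L|/\sum|L|$. Then $1/b_L=O(\eps)$ and $|L|/b_L=e^{O(\eps)}|T|/b$.

Cut each $L$ into $b_L$ pieces. Give the first and the last piece of $T$ the length $\ell_g(n+1)$ prescribed by the adjacent end gap $g$. Make the other pieces of each cell equal. By (c) and \eqref{sched}, the two prescribed lengths are within a factor $e^{(A+1)\eps}\le2$ of $|T|/b$. So all other pieces have length $e^{O(\eps)}|T|/b$, with a constant independent of $A$.

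Choose $k'$ with $\eps|T|/(2b)<2^{-k'}\le\eps|T|/b$. By (b), the gaps in $T$ are shorter than $2^{-k'}$. So there are at least two gaps of order at most $k'$ within distance $4\cdot2^{-k'}$ of each cut point inside a cell. Replace the cut point by either of them. The chosen gaps, together with the gaps between the cells $L$, are the gaps of stage $n+1$ in $T$.

There is an absolute constant $A_0$, independent of $A$, such that the two outer new bridges have their prescribed lengths, and the others have length $|T|/b$, up to a factor $e^{A_0\eps}$. Put $A=2A_0+1$. The lengths of two adjacent new bridges then have ratio at most $e^{(A+1+2A_0)\eps}=e^{2A\eps}$. For a new gap $g$, let $\ell_g(n+1)$ be the geometric mean of the lengths of the two adjacent bridges. Then (c) holds at stage $n+1$.

The new bridges have lengths between $|T|/(2b)$ and $2|T|/b$, so (a) holds with $k'$. The gaps inside them have order greater than $k$, hence length at most $\lambda\eps|T|$. This gives (b). Finally, a new gap $g$ satisfies $\lambda2^{-k'}\le|g|\le\lambda b|T|$. Therefore
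$$
\Big|\log\frac{b^p|g|}{\ell_g(n+1)}\Big|\le4\log b\le\eps p,
$$
and geometric interpolation defines the numbers $\ell_g(m)$ as in \eqref{sched}. This completes the induction. The bridges shrink to points, so every gap in $T_0$ is removed at some stage.

\smallskip
{\em Step 2: the boundary map.} Carry out Step 1 twice, choosing different gaps at one cut point of the first stage. There is an increasing homeomorphism $\psi$ of $\R$, equal to the identity outside $T_0$, which sends the bridges and gaps of each stage of the first subdivision to those of the second, and is affine on each gap. It permutes the gaps non-trivially.

Call $|\psi(S)|/|S|$ the slope of an interval $S$. We count the two components of $\R-T_0$ as gaps of stage $0$ and slope $1$. The construction gives:
\begin{itemize}
\item[(i)] A bridge has the slope of its parent, and $1/b$ times its length, up to factors $e^{O(\eps)}$.
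\item[(ii)] Consecutive bridges of the same stage have the same slope and length, up to factors $e^{O(\eps)}$.
\item[(iii)] Let a bridge $T$ of stage $m$ be adjacent to a gap $g$ of stage $n\le m$. Either their slopes agree up to a factor $e^{O(\eps)}$, or $|g|\le4|T|/b$ and $|\psi(g)|\le4|\psi(T)|/b$.
\end{itemize}
Indeed, by (c) and \eqref{sched}, the first case of (iii) holds if $n=0$ or $m\ge n+p$, and the second holds otherwise.

Let $S$ be a bounded interval on which $\psi$ is not affine. Let $m$ be the first stage at which some bridge meeting $S$ has length at most $\sqrt\eps\,|S|$. If $m\ge1$, at most $2+\eps^{-1/2}$ bridges of stage $m-1$ meet $S$. By (i) and (ii), there is $s>0$ such that all bridges of stage $m$ meeting $S$ have slope $se^{O(\sqrt\eps)}$ and length at most $2\sqrt\eps\,|S|$. This is also true if $m=0$.

By (iii), the gaps of stage at most $m$ meeting $S$ have slope $se^{O(\sqrt\eps)}$, except for some of total length $O(\eps^2)|S|$ whose images have total length $O(\eps^2)s|S|$. A subinterval $S'\subset S$ cuts at most two bridges of stage $m$. Hence
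\begin{equation}\label{almost}
|\psi(S')|=s|S'|+O(\sqrt\eps)\,s|S|\qquad\text{for every interval }S'\subset S.
\end{equation}

\smallskip
{\em Step 3: extension.} Consider the Beurling--Ahlfors extension \cite{BA56}
$$
\xi_0(t+iy)=\frac12\int_0^1\big(\psi(t+uy)+\psi(t-uy)\big)du+i\int_0^1\big(\psi(t+uy)-\psi(t-uy)\big)du.
$$
The extension is linear in $\psi$ and takes increasing affine maps to similarities. Its first derivatives at $t+iy$ are $O(y^{-1}\sup_{[t-y,t+y]}|\psi|)$. So by \eqref{almost}, $\xi_0$ is a diffeomorphism of the upper half-plane with dilatation $1+O(\sqrt\eps)$. It is a similarity on the tent over each gap.

Let $\chi$ be a cutoff function equal to $1$ on $\D(t_0,\delta/10)$ and to $0$ outside $\D(t_0,\delta/5)$, with gradient $O(1/\delta)$. Put $\xi=\mathrm{id}+\chi\cdot(\xi_0-\mathrm{id})$. In the annulus between the two disks, $\xi_0$ is the identity unless $y\ge\delta/20$. Since $|\psi-\mathrm{id}|\le\eps\delta$, we get $D\xi=\mathrm{Id}+O(\eps)$ in this annulus.

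So $\xi$ is a proper local diffeomorphism of the half-plane, hence a diffeomorphism, with dilatation $1+O(\sqrt\eps)$. It agrees with $\xi_0$ on the tents over the gaps. It is supported in the tent over $(\frac12,\frac12+\delta)$. Redefine it over $(\frac12-\delta,\frac12)$ by reflection, and regard it as a map of $\Cyl$.
\end{proof}

\section{Proof of Theorem \ref{tip}}\label{surgery}

Fix $K>1$ and $r>0$, and let $N$ and $\xi$ be as in Proposition \ref{xi}. The parameter rays $\frac12\pm\delta$ land at a common real Misiurewicz point $v$. The curve $\Psi(\partial\Delta)\cup\{v\}$ bounds a Jordan domain $P$ with $-2\in P$ and $P-M=\Psi(\Delta)$. By (R2), $P\subset\D(-2,r)$ when $N$ is large.

\subsection{The model map}
Let
$$
\Omega=\Cyl-\bigcup_{k\ge1}\sigma^{-k}(\Delta).
$$
This set is forward invariant and contains $\partial\Delta$. The components of $\Cyl-\Omega$ are tents. Those inside $\Delta$ are the tents over the gaps. Let $R:\Cyl-\Omega\to\Delta$ be the map of first entry at a positive time. It is a similarity from each component onto $\Delta$, and $R\circ\xi=R$.

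Define $\hat h:\Cyl\to\Cyl$ by the following rules: it equals $\xi$ on $\Omega$, it maps each component $\Delta'$ of $\Cyl-\Omega$ onto $\xi(\Delta')$, and $R\circ\hat h=\hat h\circ R$. The recursion terminates because $R$ at least doubles $y$. The pieces fit together because $\xi$ is the identity on $\partial\Delta$.

Off a locally finite union of segments, $\hat h$ is locally a composition of $\xi$ with similarities. So it is a $K$-quasiconformal homeomorphism. It preserves $\Delta$, and it is the identity on $\partial\Delta$ and on $\{y>\delta/2\}$. Checking separately on $\Omega$ and on each $\Delta'$ gives
\begin{equation}\label{conj}
\hat h\circ(\sigma\circ\xi)=\sigma\circ\hat h,\qquad\hat h\circ\xi=\xi\circ\hat h.
\end{equation}
The same rules with $\xi^{-1}$ in place of $\xi$ produce $\hat h^{-1}$. We will extend $\Psi\hat h\Psi^{-1}$ to a homeomorphism of $P$.

\subsection{Surgery}
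Let $B_c$ be the inverse B\"ottcher map of $f_c$, written on $\Cyl$, so that $f_c\circ B_c=B_c\circ\sigma$. For $c\in M$ it is defined on all of $\Cyl$. For $c=\Psi(w)$ it is defined off the vertical slits descending from the points of $\sigma^{-k}(w)$, $k\ge1$, and $B_c(w)=c$.

For every $c\in P$, the map $B_c$ is therefore defined and injective on $\Omega$, and it depends holomorphically on $c$. By S\l odkowski's theorem \cite{Sl91}, the holomorphic motion $B_c\circ B_{-2}^{-1}$ of $B_{-2}(\Omega)$ extends to a holomorphic motion $m_c$ of $\C$ over $P$, by quasiconformal maps. On the closure of $B_{-2}(\Omega)$, the map $m_c$ conjugates $f_{-2}$ to $f_c$ and commutes with $z\mapsto-z$.

We have $B_{-2}(t,y)=2\cosh2\pi(y+it)$, which identifies $t$ with $-t$ on the boundary. So $B_{-2}\,\xi\,B_{-2}^{-1}$ extends across $[-2,2]$ to a $K$-quasiconformal map $\eta$ of $\C$. The sides of $\Delta$ give the boundary of a Jordan domain $Y\ni-2$. The sides of the tents over a gap $g$ and over its mirror image give the boundary of a Jordan domain $Y(g)\subset Y$. These are the first return domains to $Y$. If $g$ has order $k$, then $f_{-2}^{k-1}$ maps $Y(g)$ conformally onto $Z=f_{-2}^{-1}(Y)$. If $\xi$ sends $g$ to a gap $g'$ of order $k'$, then
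\begin{equation}\label{branch}
\eta=\big(f_{-2}^{k'-1}|Y(g')\big)^{-1}\circ\big(\pm f_{-2}^{k-1}\big)\quad\text{on }Y(g).
\end{equation}

Let $Y_c$, $Y_c(g)$ and $Z_c$ be the images of these domains under $m_c$. The motion conjugates the dynamics on the boundaries of all first entry domains. By the argument principle, $f_c:Z_c\to Y_c$ has degree two, so that $0\in Z_c$ and $c\in Y_c$. Likewise $f_c^{k-1}:Y_c(g)\to Z_c$ is conformal, and the $Y_c(g)$ are the first return domains to $Y_c$.

Define $\eta_c$ on each $Y_c(g)$ by \eqref{branch} with $f_c$ in place of $f_{-2}$, and as $m_c\eta m_c^{-1}$ elsewhere. The definitions agree on $\partial Y_c(g)$, and the diameters of the $Y_c(g)$ tend to $0$. So $\eta_c$ is a homeomorphism. A homeomorphism which agrees with a quasiconformal map on a compact set, and is quasiconformal off this set, is quasiconformal \cite[Chapter I, Lemma 2]{DH85p}. Hence $\eta_c$ is quasiconformal.

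The set $\Lambda_c=Y_c-\bigcup Y_c(g)$ lies in the union of $B_c(\Omega)$ and the null set $m_c(\R)$. So $\eta_c$ is $K$-quasiconformal, and $\bar\partial\eta_c=0$ almost everywhere on $\K_c$. It preserves $\K_c$ and is the identity outside $Y_c$. Moreover,
\begin{equation}\label{eta}
\eta_c\circ B_c=B_c\circ\xi
\end{equation}
on the domain of $B_c$. This holds on $\Omega$ by construction, and in the tents by analytic continuation. Note that $\xi$ preserves the union of the slits, because $R\circ\xi=R$.

Put $F_c=f_c\circ\eta_c$. It has the same first return map to $Y_c$ as $f_c$, and its non-escaping set is $\K_c$. An orbit which visits $\Lambda_c$ never returns to $Y_c$. So all iterates of $F_c$ are $K$-quasiregular. Let $\mu_c$ be the $F_c$-invariant Beltrami coefficient which vanishes near $\infty$ and on $\K_c$. Let $\varphi_c$ be the $K$-quasiconformal map with coefficient $\mu_c$, normalized by $\varphi_c(0)=0$ and $\varphi_c(z)/z\to1$ at $\infty$. Then
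$$
\varphi_c\circ F_c\circ\varphi_c^{-1}=f_{H(c)},\qquad\text{where }H(c):=\varphi_c(c).
$$
Clearly $H(c)\in M$ if and only if $c\in M$.

\subsection{The map $H$ is a local symmetry}

\begin{lem}\label{cont}
The map $H$ is continuous on $P$, and $H=\Psi\hat h\Psi^{-1}$ on $P-M$.
\end{lem}
\begin{proof}
Let $c_n\to c\in P-\partial M$. Off $\K_c$, the coefficient $\mu_c$ is locally obtained by finitely many pullbacks, so $\mu_{c_n}\to\mu_c$ almost everywhere there. Also, the area of $\K_c-\K_{c_n}$ tends to $0$, since $\K_{c_n}$ is the image of $\K_c$ under a quasiconformal map tending to the identity with dilatation tending to $1$. Thus $\mu_{c_n}\to\mu_c$ in measure, and $H$ is continuous at $c$.

Let $c=\Psi(w)$ with $w\in\Delta$. Near $\infty$ we have $\varphi_c\circ B_c=B_{H(c)}$. By \eqref{eta} and \eqref{conj}, for large $n$,
$$
f_{H(c)}^n(H(c))=\varphi_c\circ B_c\big((\sigma\xi)^n(w)\big)=B_{H(c)}\big(\sigma^n\hat h(w)\big).
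$$
So $\Psi^{-1}H\Psi(w)$ and $\hat h(w)$ differ by a dyadic rotation. By continuity, this rotation is constant on $\Delta$. On $\{y>\delta/2\}$ no surgery takes place, so $\varphi_c\circ B_c=B_{H(c)}$ there. Taking $w$ in this region shows that the rotation is trivial.

For $c\in P\cap\partial M$ we use an argument of Douady and Hubbard. If $c_n\to c$, then $F_{c_n}\to F_c$, and the $\varphi_{c_n}$ form a normal family. So for every limit point $c'$ of $H(c_n)$, the map $f_{c'}$ is quasiconformally conjugate to $f_{H(c)}$. If we choose $c_n\notin M$, the previous paragraph gives $c'\in\partial M$. A map $f_{c'}$ with $c'\in\partial M$ is quasiconformally conjugate to no other member of the quadratic family \cite[Chapter I, Proposition 7]{DH85p}. Hence $H(c)=c'\in\partial M$. The same fact now shows that $H(c_n)\to H(c)$ for every sequence $c_n\to c$.
\end{proof}

\begin{lem}\label{bij}
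The map $H$ is a homeomorphism of $P$.
\end{lem}
\begin{proof}
Let $c\in P\cap M$. Pulling back from $\infty$ with \eqref{conj} and \eqref{eta}, we get
\begin{equation}\label{bot}
\varphi_c\circ B_c=B_{H(c)}\circ\hat h\quad\text{on }\Cyl.
\end{equation}
Since $\hat h$ fixes $\partial\Delta$, the dynamical ray $\frac12+\delta$ of $f_{H(c)}$ lands on $\varphi_c(\partial Y_c)$. So it does not land at the critical value $H(c)\in\varphi_c(Y_c)$, and $H(c)\ne v$. Together with Lemma \ref{cont}, this shows that the connected set $H(P)$ meets $P$ and misses $\partial P$. Thus $H(P)\subset P$.

Let $H^*:P\to P$ be the continuous map constructed in the same way from $\xi^{-1}$. It is defined by straightening $f_c\circ\eta_c^{-1}$. By Lemma \ref{cont}, $H^*\circ H$ is the identity on $P-M$.

For $c\in P\cap M$, the maps $\varphi_c\eta_c\varphi_c^{-1}$ and $\eta_{H(c)}$ agree outside $\K_{H(c)}$, by \eqref{conj}, \eqref{eta} and \eqref{bot}. In the interior of $\K_{H(c)}$ they are holomorphic with the same boundary values. So they are equal, and
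$$
f_{H(c)}\circ\eta_{H(c)}^{-1}=\varphi_c\circ f_c\circ\varphi_c^{-1}.
$$
The map $\varphi_c^{-1}$ is correctly normalized, and its Beltrami coefficient vanishes near $\infty$ and on $\K_{H(c)}$. So it is the straightening map used to define $H^*$, and $H^*(H(c))=c$. By symmetry, $H\circ H^*$ is also the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tip}]
By Lemmas \ref{cont} and \ref{bij}, $H$ is an orientation preserving homeomorphism of $P$ which preserves $P\cap M$ and is $K$-quasiconformal off $M$. In particular it is a local symmetry of $\partial M$.

Choose a gap $g$ which $\xi$ sends to a gap $g'\ne g$. The map $\hat h$ fixes the vertical line over $\frac12$. So it sends the vertical axis of the tent over $g$ to that of the tent over $g'$. The midpoints of $g$ and $g'$ are distinct dyadic angles, and $H$ sends the landing point of the first to that of the second. These points are distinct by (R2), so $H$ is non-trivial.
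\end{proof}

\end{document}
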